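\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}[section]

\newcommand{\bh}{\mathbb{H}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title{Counting minimal graphs of given face-width.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C10; 52B20; 57K20}

\begin{abstract}
\noindent We classify the minor-minimal graphs of face-width $k\geq 2$ on a closed orientable surface of genus $g\geq 2$, up to homeomorphism, duality and $\Delta Y$-exchanges, by the lattice points in the $k$th dilates of finitely many rational polytopes that depend only on $g$. The number of classes is therefore a quasi-polynomial in $k$, as Schrijver found for the torus. Its degree is at least $4g-5$ and at most polynomial in $g$.
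\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface of genus $g$ and let $G\subset S$ be an embedded graph, possibly with loops and multiple edges. For a non-contractible closed curve $\gamma$, write $f_G(\gamma)$ for the least number of times that a curve freely homotopic to $\gamma$ meets $G$. The minimum of $f_G$ is the {\em face-width}, or representativity, of $G$; see \cite{Moh}. A {\em minor} of $G$ is obtained inside $S$ by deleting edges and isolated vertices and contracting edges that are not loops. The graph $G$ is {\em $k$-minimal} if it has face-width at least $k$ and no proper minor does. Thus a graph has face-width at least $k$ exactly when it has a $k$-minimal minor.

Two $k$-minimal graphs are {\em equivalent} if they are related by homeomorphisms of $S$, by passing to the dual graph, and by $\Delta Y$-exchanges, which replace a triangular face by a vertex of degree three or the reverse.

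\begin{defn}
$N_g(k)$ is the number of equivalence classes of $k$-minimal graphs on $S$.
\end{defn}

For each $k$ there are finitely many $k$-minimal graphs up to homeomorphism \cite{MN,GRS}. They were classified for all $k$ on the torus by Schrijver \cite{Sch94}, using symmetric lattice polygons, and on the projective plane by Randby \cite{Ran}. The resulting counts are in Table~\ref{tab:count}. To our knowledge the problem has remained open in every genus $g\geq 2$. Delecroix, Fontaine and de Mesmay \cite{DFM} recently proved a bound which implies that a $k$-minimal graph has $O(gk^2)$ edges, but we know of no earlier polynomial bound for $N_g(k)$.

\begin{theorem}\label{th:poly}
For each $g\geq 2$, the number $N_g(k)$ is a quasi-polynomial in $k\geq 2$.
\end{theorem}

That is, there is a period $h$ such that $N_g(k)$ is given by one polynomial on each residue class modulo $h$. The theorem comes from a classification that is uniform in $k$.

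\begin{table}[b]
\caption{Equivalence classes of $k$-minimal graphs}\label{tab:count}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
surface & number of classes & \\ \hline
projective plane & $1$ & \cite{Ran}\\ \hline
torus, $k$ odd & $\frac16k^3+\frac56k$ & \cite{Sch94}\\ \hline
torus, $k$ even & $\frac16k^3+\frac43k$ & \cite{Sch94}\\ \hline
genus $g\geq2$ & quasi-polynomial of degree $\geq 4g-5$ & Theorems~\ref{th:poly} and \ref{th:deg}\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{th:class}
For each $g\geq 2$ there are finitely many relatively open bounded rational polytopes $P_j\subset\br^e$ such that, for every $k\geq 2$, the equivalence classes of $k$-minimal graphs are in bijection with
\[ \bigsqcup_j\,(kP_j\cap\bz^e).\]
\end{theorem}

A lattice point is a system of weights on a fixed finite directed graph. Joining parallel strands according to these weights produces closed curves on $S$, and these curves form the medial graph of a $k$-minimal graph.

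The same lattice points can be described without making choices. Bonahon \cite{Bon} completed the weighted collections of closed curves on $S$ to the cone of geodesic currents, which carries the intersection form $i$. Write $\nu\preceq\mu$ if $i(\nu,\gamma)\leq i(\mu,\gamma)$ for all non-contractible curves $\gamma$, and put $\sys(\mu)=\inf_\gamma i(\mu,\gamma)$. Define
\[ \cx_g=\text{the set of $\preceq$-minimal elements of }\{\mu:\sys(\mu)\geq1\}.\]
Let $\Mod$ be the mapping class group of $S$, including the orientation-reversing classes. It acts properly discontinuously on $\cx_g$ by a theorem of Burger, Iozzi, Parreau and Pozzetti \cite{BIPP}. A {\em multicurve} is a finite sum of primitive closed curves, which may cross, with positive integer multiplicities. It is {\em even} if it vanishes in $H_1(S;\bz/2)$.

\begin{theorem}\label{th:space}
For $g\geq 2$ the space $\cx_g$ is contractible. For $k\geq2$ the equivalence classes of $k$-minimal graphs correspond to the $\Mod$-orbits of even multicurves $\mu$ with $\mu/2k\in\cx_g$.
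\end{theorem}

Harer \cite{Har} showed that $\Mod$ has virtual cohomological dimension $4g-5$. Together with Theorem~\ref{th:space}, this forces some of the polytopes to have large dimension.

\begin{theorem}\label{th:deg}
For $g\geq2$, on every residue class the polynomial representing $N_g(k)$ has degree at least $4g-5$. The degree is bounded above by a polynomial in $g$.
\end{theorem}

We do not list the polytopes or find the exact degree, even for $g=2$, and we do not treat non-orientable surfaces.

Section~\ref{sec:multi} translates $k$-minimality into a condition on pairs of crossing geodesics. Section~\ref{sec:lattice} shows that this condition is piecewise linear and proves Theorems~\ref{th:poly} and \ref{th:class}. Theorems~\ref{th:space} and \ref{th:deg} are proven in Section~\ref{sec:deg}. From now on $g\geq2$ and $k\geq2$.

\section{Multicurves}\label{sec:multi}

We fix a hyperbolic metric on $S=\bh/\Gamma$. Glue two regular right-angled hexagons along three alternate edges to get a pair of pants, and glue $2g-2$ of these so that vertices meet vertices. The edges join up into a collection $W$ of $O(g)$ simple closed geodesics of total length $O(g)$. Colour the boundaries of the pants red and the other components blue. The lifts of the components of $W$ are called {\em walls}. Walls of one colour are disjoint, and walls that meet do so at right angles.

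A {\em curve} is a non-trivial free homotopy class of unoriented closed curves. We identify it with its geodesic, of length $\ell(\gamma)$, and with any element of $\Gamma$ that represents it. The lifts to $\bh$ of the components of a multicurve are its {\em leaves}. Distinct lifts of closed geodesics never have an end in common.

A {\em current} is a $\Gamma$-invariant Radon measure on the space of unoriented geodesics of $\bh$. A multicurve defines the current that counts its leaves. We use the following facts.
\begin{enumerate}
\item[(C1)] The currents form a metrisable convex cone in which the multiples of multicurves are dense. The intersection number $i$ and the length $\ell$ extend to continuous bilinear and linear functions. The sets $\{\ell\leq C\}$ and $\{i(\cdot,W)\leq C\}$ are compact \cite{Bon}.
\item[(C2)] A current is determined by its intersection numbers with curves \cite{Ota90}.
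\item[(C3)] The function $\sys$ is continuous, and $\Mod$ acts properly discontinuously on $\{\sys=1\}$ \cite{BIPP}.
\end{enumerate}
A multicurve $\mu$ with $\sys(\mu)>0$ fills $S$, so every geodesic ray crosses infinitely many of its leaves. The curves $\gamma$ with $i(\mu,\gamma)=\sys(\mu)$ are its {\em systoles}. They are primitive.

For a geodesic $a$ let $\epsilon_a:\bh\to\br$ equal $0$ on one side of $a$, $1$ on the other side, and $\frac12$ on $a$. As in \cite{BIPP}, a current defines the invariant pseudo-distance
\[ d_\mu(x,y)=\int|\epsilon_a(x)-\epsilon_a(y)|\,d\mu(a),\]
which is additive along geodesics. Let $\gamma\in\Gamma$ have axis $A$. If $a$ and $A$ have disjoint closures in $\bh\cup\partial\bh$, let $t^\gamma_a$ be the choice of $\epsilon_a$ that vanishes on $A$. Otherwise put $t^\gamma_a=0$. Then
\begin{equation}\label{eq:disp}
d_\mu(x,\gamma x)=i(\mu,\gamma)+2\int\bigl(t^\gamma_a(x)-t^\gamma_a(\gamma x)\bigr)_+\,d\mu(a).
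\end{equation}
Indeed, over the $\gamma$-orbit of a geodesic crossing $A$ the integrand of $d_\mu$ telescopes to $1$. The axis itself contributes nothing. The geodesics sharing exactly one end with $A$ have measure zero, because their $\gamma$-orbits accumulate on $A$. The remaining geodesics give the last term, since $t^\gamma_a(x)$ and $t^\gamma_a(\gamma x)$ have the same finite integral. In particular $i(\mu,\gamma)\leq d_\mu(x,\gamma x)$, with equality for $x\in A$.

\subsection{Pinned multicurves}

Let $a$ and $b$ be crossing geodesics. There are two open arcs of $\partial\bh$ that run anticlockwise from an end of $a$ to the next end of $b$. Let $B(a,b)$ be the set of geodesics joining these two arcs. Each member of $B(a,b)$ crosses $a$, $b$ and each member of $B(b,a)$.

\begin{defn}
A multicurve is {\em pinned} by a set $\Sigma$ of curves if $B(a,b)$ contains a lift of a curve in $\Sigma$ for every ordered pair $(a,b)$ of crossing leaves.
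\end{defn}

We first need a version of Otal's limit formula for cross-ratios \cite{Ota92} that allows atoms. Superscripts $+$ and $-$ denote forward and backward ends.

\begin{lemma}\label{th:cross}
Let $z_1,z_2$ be geodesics with disjoint closures, oriented so that the {\em diagonals} $z_2^-z_1^+$ and $z_1^-z_2^+$ cross. Let $B$ be the open set of geodesics that separate their closures. Suppose that the oriented axes of $\alpha_n,\beta_n\in\Gamma$ tend to $z_1,z_2$ and that their translation lengths tend to infinity. Then the axes of $\alpha_n\beta_n$ and $\beta_n\alpha_n$ tend to the two diagonals, and for any current $\mu$ the numbers $e_n=i(\mu,\alpha_n\beta_n)-i(\mu,\alpha_n)-i(\mu,\beta_n)$ satisfy
\[ 2\mu(B)\leq\liminf e_n\leq\limsup e_n\leq2\mu(\overline B).\]
\end{lemma}

\begin{proof}
The first claim follows from north-south dynamics. So for large $n$ the two axes cross at a point $x_n$, which tends to the crossing point $x$ of the diagonals. Both $\alpha_n$ and $\beta_n^{-1}$ carry the axis of $\beta_n\alpha_n$ to the axis of $\alpha_n\beta_n$. Hence $\beta_n^{-1}x_n$, $x_n$, $\alpha_nx_n$ lie in this order on the latter axis and span one period. This gives
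\[ i(\mu,\alpha_n\beta_n)=d_\mu(x_n,\alpha_nx_n)+d_\mu(x_n,\beta_nx_n).\]
By (\ref{eq:disp}), $e_n=2\int h_n\,d\mu$, where
\[ h_n(a)=\bigl(t^{\alpha_n}_a(x_n)-t^{\alpha_n}_a(\alpha_nx_n)\bigr)_++\bigl(t^{\beta_n}_a(x_n)-t^{\beta_n}_a(\beta_nx_n)\bigr)_+ .\]
The functions $h_n$ are bounded and are supported in one compact set.

If $a\in B$, then for large $n$ we have $t_a^{\alpha_n}+t_a^{\beta_n}=1$ and both subtracted terms vanish. So $h_n(a)=1$.

Now let $a$ be any geodesic with $t_a^{\alpha_n}(x_n)>0$ for infinitely many $n$. Then one closed half-plane of $a$ contains $z_1$ and the other contains $x$. Following the diagonals from $z_1$ through $x$ shows that the second half-plane contains $z_2$, so $a\in\overline B$. The same holds for $\beta_n$. If $t^{\alpha_n}_a$ and $t^{\beta_n}_a$ were equal and positive at $x_n$ for infinitely many $n$, both half-planes would contain both $z_1$ and $z_2$, which is impossible. So for large $n$ either one of them vanishes at $x_n$ or their sum is $1$.

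Thus $\limsup h_n$ is at most the indicator function of $\overline B$. Fatou's lemma gives both bounds.
\end{proof}

\begin{lemma}\label{th:rigid}
Let $\kappa$ be a multicurve with $\sys(\kappa)>0$ that is pinned by its systoles. If $\nu$ is a current with $\nu\preceq\kappa$ and $\sys(\nu)\geq\sys(\kappa)$, then $\nu=\kappa$.
\end{lemma}

\begin{proof}
Put $\delta(\gamma)=i(\kappa,\gamma)-i(\nu,\gamma)\geq0$. This vanishes on the systoles of $\kappa$. Let $Z$ be the closed set of geodesics that are limits of axes of elements $\gamma_n$ with $\delta(\gamma_n)\to0$. Replacing $\gamma_n$ by powers with slowly growing exponents, we may assume that $\ell(\gamma_n)\to\infty$. Applying Lemma~\ref{th:cross} to $\kappa$ and $\nu$ gives the following rule.
\begin{itemize}
\item[$(*)$] If $z_1,z_2\in Z$ have disjoint closures and $B$ is as in Lemma~\ref{th:cross}, then $\nu(B)\leq\kappa(\overline B)$. If $\kappa(\overline B)=0$, then both diagonals belong to $Z$.
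\end{itemize}

{\em Claim.} Let $c$ be a geodesic such that $B(c,b)$ meets $Z$ for every leaf $b$ crossing $c$. Then $B(c,c')$ meets $Z$ for every geodesic $c'$ crossing $c$.

Identify the geodesics crossing $c$ with $(0,1)^2$, by measuring each end anticlockwise from the preceding end of $c$. Then $B(c,b)$ consists of the points strictly below $b$ in both coordinates. Leaves cross $c$ arbitrarily near each of its ends. So there are leaves $b_1$ and $b_2$ such that the $j$th coordinate of $b_j$ is smaller than that of $c'$. Choose $t<1$ so that $R=(0,t]^2$ contains both.

There are finitely many leaves in $R$. Choose a smallest subset of $Z\cap R$ such that each of these leaves lies strictly above one of its points. List it as $z_1,\dots,z_m$, with the first coordinate strictly increasing and the second strictly decreasing. Suppose that $m\geq2$. No point of the closed rectangle with corners $z_1$ and $z_2$ lies strictly above any $z_j$, so this rectangle contains no leaf. It is the set $\overline B$ in $(*)$, and its lowest corner is a diagonal. That corner belongs to $Z$ and can replace both $z_1$ and $z_2$, a contradiction. Hence $m=1$, and $z_1$ lies below $b_1$ and $b_2$, so it lies in $B(c,c')$. This proves the claim.

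Apply the claim to a leaf $b$, with the orientation of the circle reversed. Its hypothesis holds because $\kappa$ is pinned. We find that $B(c,b)$ meets $Z$ for every geodesic $c$ crossing $b$. Therefore the claim applies to every geodesic $c$. So $Z$ is dense, and being closed it contains every geodesic.

Now $(*)$ shows that $\nu\leq\kappa$ as measures. Each leaf of $\kappa$ crosses another leaf, and so it crosses a lift of a systole. Since $\delta$ vanishes on the systoles, $\nu=\kappa$.
\end{proof}

\subsection{Medial graphs}

The {\em medial graph} $M$ of a cellularly embedded graph $G$ has a vertex on each edge of $G$ and an edge across each corner. Its faces correspond to the vertices and faces of $G$. Going straight on at each vertex decomposes $M$ into closed curves. The number $2f_G(\gamma)$ is the least number of crossings with $M$ of a representative of $\gamma$ that avoids the vertices of $M$. Deleting and contracting an edge correspond to the two smoothings of a vertex of $M$. Each smoothing opens a free passage between two opposite corners.

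A graph $G$ is a {\em kernel} if $f_{G'}\neq f_G$ for every proper minor $G'$. We use the following results; see also \cite{DFL}.

\begin{thm}[Schrijver \cite{Sch91,Sch92}]\label{th:sch}
{\rm (i)} For a system $\mu$ of primitive closed curves in minimal position, the lifts are simple lines, any two of which cross at most once. The least number of crossings of a representative of $\gamma$ with the system is $i(\mu,\gamma)$.

{\rm (ii)} The medial graph of a cellularly embedded kernel is such a system.

{\rm (iii)} Two cellularly embedded kernels have the same function $f_G$ if and only if they are related by isotopy, duality and $\Delta Y$-exchanges.
\end{thm}

A $k$-minimal graph $G$ is a kernel. It is cellularly embedded, since its faces contain no non-contractible curve and any component that lies in a disc could be deleted. Its medial graph therefore defines an even multicurve $\mu_G$ with $2f_G=i(\mu_G,\cdot)$. By (iii) and (C2), {\em two $k$-minimal graphs are equivalent exactly when their multicurves lie in the same $\Mod$-orbit.}

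Conversely, put an even multicurve $\nu$ with $\sys(\nu)\geq2k$ in minimal position. Its faces are discs and can be two-coloured, so it is the medial graph of a graph of face-width at least $k$. Passing to a $k$-minimal minor shows that
\begin{equation}\label{eq:minor}
\mu_G\preceq\nu\quad\text{for some $k$-minimal graph $G$.}
\end{equation}

\begin{prop}\label{th:dict}
For an even multicurve $\mu$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu=\mu_G$ for a $k$-minimal graph $G$.
\item[(b)] $\sys(\mu)=2k$ and $\mu$ is pinned by its systoles.
\item[(c)] $\mu/2k\in\cx_g$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{th:rigid} gives (b) $\Rightarrow$ (c), and (\ref{eq:minor}) gives (c) $\Rightarrow$ (a).

Assume (a). Choose a vertex $x$ of $M$ and two opposite corners at $x$. These lie in different faces. Otherwise some closed curve would cross $M$ just twice, and it would be non-contractible because its lift crosses two different lines once each; this contradicts $k\geq2$. In particular $G$ has no loops, so opening a passage between the two corners corresponds to a proper minor.

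Hence there is a non-contractible closed curve that crosses $M$ at most $2k-2$ times, apart from passages through $x$ between these corners. Split it into loops at $x$ and keep a non-contractible one. This loop leaves by one corner and returns by the other, since $\sys(\mu)\geq2k$. Pushing it off $x$ gives a closed curve $\gamma$ with at most $2k$ crossings.

A lift of $\gamma$ must cross every line whose ends are linked with those of the axis, and there are $i(\mu,\gamma)\geq2k$ such lines per period. So $i(\mu,\gamma)=2k$, and the lift crosses these lines once each and crosses no others. It crosses the two lines through a lift of $x$ while going from one chosen corner to the other. Its ends therefore lie in the two open arcs of $\partial\bh$ that belong to these corners. Each pair of crossing leaves comes from a lift of a vertex of $M$, so (b) holds.
\end{proof}

\subsection{Bounded representatives}

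The next lemma is close to the construction of short filling systems in \cite{DFM}.

\begin{lemma}\label{th:bound}
There is a constant $C=O(g^4)$ such that, for every $k$ and every $k$-minimal graph $G$, the $\Mod$-orbit of $\mu_G$ contains a multicurve $\mu$ with $i(\mu,W)\leq2kC$.
\end{lemma}

\begin{proof}
Let $Q$ be the dual graph of $M$. By the last proof, each vertex $u$ of $Q$ lies on two non-contractible closed walks $\gamma_u,\gamma'_u$ of length $2k$ with $i(\gamma_u,\gamma_u')>0$. They are simple, because they are shortest. Take a set of vertices at pairwise distance greater than $2k$. Walks belonging to different vertices of this set are disjoint. So the $\gamma_u$ are disjoint and pairwise non-homotopic, and there are at most $3g-3$ of them. Thus $Q$ has diameter less than $(3g-3)(2k+1)$.

Contract a breadth-first spanning tree of $Q$ and delete edges until one face remains. This gives a graph $X$ with one vertex and $2g$ loops, each represented by a based closed walk of length $O(gk)$ in $Q$. Negami \cite{Neg} showed that two graphs in $S$ with $e_1$ and $e_2$ edges cross transversally in at most $4ge_1e_2$ points after a suitable homeomorphism is applied to one of them. Apply this to $W$ and the dual of $X$. Then some image of $W$ is homotopic to closed walks of total length $O(g^3)$ in $X$, and hence of total length $O(g^4k)$ in $Q$.
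\end{proof}

We fix such a $C$, and take it to be an integer. With this bound, the systole can be read from finitely many curves.

\begin{lemma}\label{th:test}
There is a constant $L=O(g^4)$ with the following property. If $i(\mu,W)\leq C$, and $i(\mu,\gamma)\geq1$ whenever $\ell(\gamma)\leq L$, then $i(\mu,\gamma)\geq\ell(\gamma)/L$ for all curves $\gamma$.
\end{lemma}

\begin{proof}
Let $W$ have $r$ components and put $n=2C+r+1$. Among any $n$ points on the components of $W$, two lie on the same component and are joined in it by an arc of $d_\mu$-length at most $\frac12$. There is a $T=O(n)$ such that every geodesic segment of length $T$ crosses $n$ different walls. The part of the segment between two of these crossings, closed up by such an arc, gives a loop in $S$. This loop has length at most $T+\ell(W)$, and it is non-contractible because the two walls are different.

Put $L=2T+\ell(W)$. By (\ref{eq:disp}) the loop has $d_\mu$-length at least $1$. So every segment of length $T$ has $d_\mu$-length at least $\frac12$. Applying this along many periods of an axis gives $i(\mu,\gamma)\geq\ell(\gamma)/2T$.
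\end{proof}

\section{Lattice points}\label{sec:lattice}

Call a set of integer vectors {\em conical} if it is defined by a finite Boolean combination of homogeneous linear inequalities with integer coefficients. A function on a conical set is {\em piecewise linear} if the set is a finite union of conical sets, on each of which the function is an integer linear form.

Let $F$ be a finite set of primitive curves that contains the components of $W$. Let $\Xi\subset\partial\bh$ be the set of ends of lifts of $F$. We write oriented geodesics as pairs $(p,q)$ and call them {\em generic} if $p,q\notin\Xi$. An {\em $F$-rectangle} is a product of two arcs, possibly points, with disjoint closures and with endpoints in $\Xi$. We shall put coordinates on the multicurves pinned by $F$. To do this we code geodesics by paths in a finite graph, in the manner of Bowen--Series \cite{BS} and Adler--Flatto \cite{AF}, and then use that graph as a train track \cite{PH}.

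\subsection{Itineraries}

Let $H\subset\bh$ be a hexagon. Its {\em sides} are the six walls containing its edges. A point of $\bh\cup\partial\bh$ is {\em beyond} a wall if the wall strictly separates it from the interior of $H$. We use the following fact repeatedly.
\begin{equation}\label{eq:side}
\text{Every wall that is not a side of $H$ lies beyond a side of $H$.}
\end{equation}
To see this, take the point of $H$ nearest to the wall. If it is interior to an edge, use that side. If it is a vertex, use the side through it that has the same colour as the wall.

The six open arcs beyond the sides cover $\partial\bh$. So there is an absolute constant $\rho$ such that a geodesic either has both ends beyond a single side or passes within distance $\rho$ of $H$.

Let $a=(p,q)$ be generic. Order the walls that it crosses by declaring $w<w'$ if they are disjoint and $a$ meets $w$ first, or if they cross and $w$ is red. This relation has no cycle of length three, so it is a linear order. Indeed, two of any three walls have the same colour. If $r<r'$ are red and $b<r$ is blue, then $r$ separates $b$ from $r'$, so $b<r'$. If $b<b'$ are blue and $r>b'$ is red, then likewise $b<r$. Each of these walls crosses only finitely many of the others, because the crossings are orthogonal and $a$ has bounded projection to any wall that it crosses. So the walls form an increasing sequence $(w_n)_{n\in\bz}$, which tends to $p$ and $q$ at its two ends.

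A hexagon $H$ is a {\em station} of $a$ if, as seen from $H$,
\begin{enumerate}
\item[(i)] no wall has both $p$ and $q$ beyond it, and
\item[(ii)] each wall with $p$ beyond it precedes each wall with $q$ beyond it.
\end{enumerate}

\begin{lemma}\label{th:station}
The stations of $a$ form a sequence $(H_n)_{n\in\bz}$, with $H_n$ and $H_{n+1}$ adjacent across $w_n$. The positions of $p$ and $q$ relative to the sides of $H$ determine whether $H$ is a station, and if so they determine the previous and next stations.
\end{lemma}

\begin{proof}
Any hexagon whose interior meets $a$ satisfies (i). If $H$ satisfies (i), then by (\ref{eq:side}) the first wall with $q$ beyond it is a side of $H$, and so is the last wall with $p$ beyond it. Crossing either of these sides preserves (i) and changes the status of that wall only. By crossing the first of them repeatedly we reach a station. Continuing forwards and backwards, we get for each $n$ a station $H_n$ for which $q$ is beyond exactly the $w_j$ with $j\geq n$. There are no other stations, because distinct hexagons are separated by a wall.

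By (\ref{eq:side}) and transitivity, it is enough to test (i) and (ii) on the sides of $H$. The order of two sides depends only on their colours and on the positions of $p$ and $q$. This proves the second assertion.
\end{proof}

The stations form a chain from $p$ to $q$ that stays within distance $\rho$ of $a$. Consequently, for any compact set of geodesics there is a finite set of hexagons that contains a station of each generic member.

Let $F(H)$ be the set of lifts of $F$ that do not have both ends beyond a single side of $H$. This set is finite and contains the sides of $H$. The ends of its members cut $\partial\bh$ into open arcs, which we call {\em $H$-arcs}. A {\em state} is a triple $(H,I,J)$, where $I$ and $J$ are $H$-arcs and $H$ is a station of the generic geodesics in $I\times J$. We say that the state {\em contains} the geodesics in $I\times J$. By (i), the arcs $I$ and $J$ have disjoint closures, and any lift of $F$ in $\overline I\times\overline J$ belongs to $F(H)$. Hence
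\begin{equation}\label{eq:corner}
\text{a lift of $F$ in $\overline I\times\overline J$ is one of its four corners.}
\end{equation}

Suppose that $H$ and $H'$ are adjacent across $w$. A member of $F(H)$ with an end on the $H'$ side of $w$ also belongs to $F(H')$. For otherwise both its ends would be beyond a side of $H'$ other than $w$, and then by (\ref{eq:side}) they would be beyond a side of $H$. So on the $H'$ side of $w$ the $H'$-arcs subdivide the $H$-arcs, and on the $H$ side the reverse is true.

Draw an {\em arrow} $(H,I,J)\to(H',I',J')$ when some generic geodesic passes through these two states consecutively. By the last paragraph and Lemma~\ref{th:station}, we have $I\subset I'$ and $J'\subset J$. The arrows leaving $(H,I,J)$ correspond to the pieces of a finite subdivision of $J$, and the arrows entering it correspond to the pieces of a finite subdivision of $I$. The group $\Gamma$ acts freely on this directed graph, with finite quotient $D$.

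Each generic geodesic follows a bi-infinite path, its {\em itinerary}. The generic geodesics that follow a finite path $(H_j,I_j,J_j)_{m\leq j\leq n}$ are exactly those in the {\em cylinder} $I_m\times J_n$. Along an itinerary, $J_n$ shrinks to $q$ and $I_{-n}$ shrinks to $p$ as $n\to\infty$.

\begin{lemma}\label{th:refine}
Let $H$ be a hexagon and let $\xi\in\Xi$. If $n$ is large, then no path $(H_j,I_j,J_j)_{|j|\leq n}$ with $H_0=H$ has $\xi\in I_{-n}\cup J_n$.
\end{lemma}

\begin{proof}
Suppose that $\xi\in J_n$, and let $z$ be the lift of $F$ that ends at $\xi$. Then $z\notin F(H_n)$, so $z$ lies beyond a side $w$ of $H_n$, and so does $J_n$. Thus $w$ comes after the walls $w_0,\dots,w_{n-1}$ crossed by the path. In particular $w$ is one of the finitely many walls that separate $H$ from $z$. Each of $w_0,\dots,w_{n-1}$ separates $H$ from $\xi$, and none lies beyond $w$, since it precedes $w$. But the walls that separate $H$ from $\xi$ shrink to $\xi$, so all but finitely many of them do lie beyond $w$. This bounds $n$. The case of $I_{-n}$ is symmetric.
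\end{proof}

\subsection{Weights}

Call a sum of oriented primitive curves {\em combed} if its leaves are generic and no state contains two leaves that cross. Its {\em weight} $x_e$ on an arrow $e$ of $D$ is the number of leaves, with multiplicity, that follow a given lift of $e$.

\begin{lemma}\label{th:weights}
A combed oriented multicurve is determined by its weights. The weight vectors that occur form a conical set, and the number of leaves in any $F$-rectangle is a piecewise linear function on this set.
\end{lemma}

\begin{proof}
At a state $(H,I,J)$, order $I$ clockwise and $J$ anticlockwise. This orders the entering arrows and the leaving arrows. Two geodesics in $I\times J$ with no common end are disjoint exactly when their initial points and their terminal points are in the same order.

Let $x$ be a non-negative integer vector for which inflow equals outflow at each vertex of $D$. Put $x_e$ ordered strands on each arrow $e$, and at each vertex join the entering strands to the leaving strands in order. This produces a collection of closed walks. Each is primitive, because every periodic point of an order-preserving return map is fixed. If $x$ comes from a combed multicurve, then the leaves in each state are linearly ordered in just this way, so the construction recovers their itineraries. This proves the first assertion.

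Any primitive closed walk lifts to a bi-infinite path $(H_j,I_j,J_j)$ which some $\gamma\in\Gamma$ shifts by one period. The hexagons along a path are distinct, so $\gamma\neq1$. Since $\gamma J_j\subset J_j$ and $\gamma^{-1}I_j\subset I_j$, the axis of $\gamma$ lies in every $\overline I_j\times\overline J_j$. If the axis is generic, then the path is its itinerary. In that case $\gamma$ is primitive, since a root would also shift the path. Otherwise the axis is a lift of $F$, and we call the walk {\em degenerate}. By (\ref{eq:corner}) the axis is then a corner of every state on the path, so the path is determined by one state and one corner. Hence there are finitely many degenerate primitive walks.

If $x$ produces no degenerate walk, then it produces an oriented multicurve with generic leaves and weights $x$. This multicurve is combed. Indeed, two distinct leaves in one state run together along a finite path. They enter it and leave it in the same order, so they do not cross.

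Number the strands on each arrow. When strand $t$ of one arrow is joined to the next arrow, it becomes strand $t+\lambda$, where $\lambda$ is an integer linear form in $x$ that depends only on the two arrows. So the strands following a path $e_1\cdots e_n$ correspond to the solutions $t$ of inequalities
\[ 1\leq t+\lambda_j(x)\leq x_{e_j},\qquad j=1,\dots,n,\]
with the $\lambda_j$ integer linear forms. Their number is
\begin{equation}\label{eq:count}
\Bigl(\min_j\,(x_{e_j}-\lambda_j(x))+\min_j\lambda_j(x)\Bigr)_+,
\end{equation}
which is piecewise linear. A given primitive closed walk is produced exactly when (\ref{eq:count}) is positive for one circuit and the total shift around the circuit is zero. This is a conical condition. Excluding the degenerate walks proves the second assertion.

Finally, let $R$ be an $F$-rectangle. List finitely many hexagons which include a station of each generic geodesic in $R$, and assign each such geodesic to its first station on the list. Whether a geodesic lies in $R$ and is assigned to $H$ depends only on the positions of its ends relative to finitely many points of $\Xi$. By Lemma~\ref{th:refine}, the generic geodesics assigned to $H$ are those of a finite disjoint union of cylinders. So the number of leaves in $R$ is a sum of functions of the form (\ref{eq:count}).
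\end{proof}

For an unoriented multicurve $\mu$, let $\vec\mu$ be the sum of its components outside $F$, each taken with both orientations. Let $x_F(\mu)$ be the vector formed by the weights of $\vec\mu$ and the multiplicities in $\mu$ of the curves of $F$. Each coordinate counts the leaves of $\mu$ in an $F$-rectangle.

\begin{prop}\label{th:chart}
The map $x_F$ is injective on the multicurves pinned by $F$. For each $\Sigma\subset F$, the image of the multicurves pinned by $\Sigma$ is conical. On this image the number of leaves in any $F$-rectangle is piecewise linear, and so is $i(\mu,\gamma)$ for each $\gamma\in F$.
\end{prop}

\begin{proof}
If two crossing leaves $a,b$ lie in one state, then that state contains $B(a,b)$ or $B(b,a)$. By (\ref{eq:corner}) it contains no lift of $F$. So if $\mu$ is pinned by $F$ then $\vec\mu$ is combed, and Lemma~\ref{th:weights} gives injectivity. It also gives the statement on rectangles, since a rectangle contains finitely many lifts of $F$. For $\gamma\in F$, the number $i(\mu,\gamma)$ counts the leaves in $A\times[\xi,\gamma\xi)$, where $A$ is the open arc on one side of the axis and $\xi\in\Xi$ is on the other side. It remains to show that the image is conical, which takes two steps.

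{\em Symmetry.} We show that it is a conical condition for a combed oriented multicurve to equal its reverse. The reverses of the generic geodesics with station $H$ each have a station in a fixed finite set of hexagons. By Lemma~\ref{th:refine}, there is therefore an $m$ such that the reverse of each cylinder with $m$ arrows lies in a single state. It follows that neither a combed multicurve nor its reverse has two crossing leaves in a cylinder with $m$ arrows.

The proof of the first assertion of Lemma~\ref{th:weights} applies equally to the graph whose vertices are the paths with $m$ arrows and whose arrows are the paths with $m+1$ arrows. So the multicurve equals its reverse exactly when the two have the same number of leaves in each cylinder with $m+1$ arrows. Modulo $\Gamma$, these are finitely many equations between piecewise linear functions.

{\em Pinning.} Now suppose that $\vec\mu$ is combed. Call a pair of crossing geodesics $a,b$ {\em bad} if $B(a,b)$ or $B(b,a)$ contains no lift of $\Sigma$. We show that it is a conical condition for $\mu$ to have no bad pair of leaves. Crossing pairs of lifts of $F$ form finitely many orbits, and each bad orbit is excluded by the vanishing of one of two multiplicities. So we may assume that $a$ is generic. Let $(H_n,I_n,J_n)$ be its itinerary.

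There is an $n$ such that $I_{n-1}\cup J_n$ contains no end of $b$. If no $J_n$ contains an end of $b$, take $n$ very negative. Otherwise take the least $n$ for which $J_n$ contains none. Then $J_{n-1}$ contains one end, and $I_{n-1}$ cannot contain the other, by (\ref{eq:corner}) and because $\vec\mu$ is combed.

Write $I\times J$ for the cylinder of an arrow and $K,K'$ for the closed arcs between $I$ and $J$, so that $I,K,J,K'$ are in anticlockwise order. We have shown that it is enough to consider pairs
\[ a=(p,q)\in I\times J,\qquad b=(u,u')\in K\times K',\]
for one lift of each arrow of $D$. All such pairs cross.

We claim that finitely many lifts of $\Sigma$ suffice to test all these pairs. A lift in $B(a,b)$ has one end in $I\cup K$ and the other in $J\cup K'$. Such lifts accumulate only at the common endpoint of $K$ and $J$ and at the common endpoint of $K'$ and $I$. Consider the first of these points. A lift $\sigma$ with ends in the interiors of $K$ and $J$ belongs to $B(a,b)$ exactly when $u$ and $q$ lie in the open subarc of $K\cup J$ between its ends. If there is such a lift, fix one, $\sigma_0$. For all but finitely many of the others, the subarc of $\sigma$ is contained in that of $\sigma_0$. Then $\sigma\in B(a,b)$ implies $\sigma_0\in B(a,b)$, so $\sigma$ is not needed. The second point is treated in the same way, and so is $B(b,a)$. This proves the claim.

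Thus $I\times J$ and $K\times K'$ can be partitioned into finitely many $F$-rectangles so that whether $a,b$ is bad depends only on the rectangles containing $a$ and $b$. There is no bad pair of leaves exactly when, for each bad pair of rectangles, one of the two contains no leaf. This is a conical condition.
\end{proof}

\subsection{Polytopes}

\begin{proof}[Proof of Theorem~\ref{th:class}]
Let $F_0$ be a finite set of primitive curves that contains the components of $W$, a basis of $H_1(S;\bz/2)$, and all primitive curves of length at most $L$. Let
\[ \Phi=\{\phi\in\Mod:\ell(\phi^{-1}W)\leq LC\},\]
which is finite because $W$ fills. Let $F$ be any finite set of primitive curves that contains $F_0$ and $\phi^{-1}F_0$ for all $\phi\in\Phi$.

Put $s(\mu)=\min_{\gamma\in F_0}i(\mu,\gamma)$. Call a multicurve $\mu$ {\em normal} if $s(\mu)>0$, if $i(\mu,W)\leq Cs(\mu)$, and if $\mu$ is pinned by the curves of $F_0$ that attain the minimum. By Lemma~\ref{th:test}, a normal multicurve has $\sys(\mu)=s(\mu)$, and all its systoles lie in $F_0$. By Proposition~\ref{th:dict} and Lemmas~\ref{th:bound} and \ref{th:test}, the classes of $k$-minimal graphs correspond to the $\Mod$-orbits of even normal multicurves with $s(\mu)=2k$. By Proposition~\ref{th:chart}, $x_F$ identifies the normal multicurves with a conical set.

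We next choose one normal multicurve in each orbit. If $\mu$ and $\phi\mu$ are both normal, then $i(\mu,\phi^{-1}W)\leq Cs(\mu)$, so $\phi\in\Phi$ by Lemma~\ref{th:test}. Conversely, if $\mu$ is normal and this inequality holds, then $\phi\mu$ is normal. For $\phi\in\Phi$ the inequality is a conical condition on $x_F(\mu)$. A lift of $\phi^{-1}$ acts on $\partial\bh$ and takes $F_0$-rectangles to $F$-rectangles. So $x_{F_0}(\phi\mu)$ is a piecewise linear function of $x_F(\mu)$.

Call a normal multicurve $\mu$ a {\em representative} if $x_{F_0}(\mu)$ is lexicographically least among the normal multicurves in its orbit. Since $x_{F_0}$ is injective on normal multicurves, each orbit of a normal multicurve has exactly one representative. By the last paragraph the representatives form a conical set.

Partition this set into the integer points of finitely many relatively open rational cones, on each of which $s$ and all the $i(\cdot,\gamma)$ with $\gamma\in F$ are integer linear forms. Let $P_j$ be the slice $s=2$ of the $j$th cone. It is bounded, because by (C1) the coordinates of a normal multicurve are at most a constant times $s(\mu)$. A multicurve is even exactly when its intersection numbers with a homology basis are even. On the $j$th cone this defines a sublattice of finite index, which we identify with $\bz^e$ by a change of basis. The even representatives with $s=2k$ are then the lattice points of the polytopes $kP_j$.
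\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
By Ehrhart's theorem \cite{Ehr}, the number of lattice points in the $k$th dilate of a closed rational polytope is a quasi-polynomial in $k\geq1$. Subtracting the faces gives the same result for relatively open polytopes. Now apply Theorem~\ref{th:class}.
\end{proof}

\section{Degree}\label{sec:deg}

Theorem~\ref{th:class} does not say how large the polytopes are. The lower bound comes from the topology of $\cx_g$. We contract this space by minimising strictly convex functions; compare Peleg's work \cite{Pel} on the efficient points of a convex set.

\begin{proof}[Proof of Theorem~\ref{th:space}]
The second statement follows from Proposition~\ref{th:dict}. For the first, list the curves as $\gamma_1,\gamma_2,\dots$ and put $u_j(\nu)=i(\nu,\gamma_j)/\ell(\gamma_j)$. By (C1), these linear functions are bounded uniformly in $j$ on each compact set of currents. For $t\geq1$ and $\sys(\mu)\geq1$ define
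\[ E_{t,\mu}(\nu)=\sum_j2^{-j}\exp\bigl(t\,u_j(\nu)-(t-1)u_j(\mu)\bigr)\]
on the closed convex set $\{\nu:\sys(\nu)\geq1\}$. This function is continuous in $(t,\mu,\nu)$. By (C2) it is strictly convex in $\nu$ and strictly increasing for $\preceq$. If $E_{t,\mu}(\nu)\leq E_{t,\mu}(\mu)$, then for all $j$
\begin{equation}\label{eq:coerce}
u_j(\nu)\leq u_j(\mu)+\frac1t\log\Bigl(2^j\sum_l2^{-l}e^{u_l(\mu)}\Bigr).
\end{equation}
Applied to the components of $W$, this confines $\nu$ to a compact set, uniformly for $t\geq1$ and for $\mu$ in a compact set. So $E_{t,\mu}$ has a unique minimiser $r_t(\mu)$. It lies in $\cx_g$ and depends continuously on $(t,\mu)$.

The map $r_1$ is constant. Suppose that $t_n\to\infty$ and $\mu_n\to\mu$ in $\cx_g$. By (\ref{eq:coerce}), each limit point $\nu$ of $r_{t_n}(\mu_n)$ satisfies $\nu\preceq\mu$, so it equals $\mu$. Thus setting $r_\infty$ equal to the identity gives a contraction $[1,\infty]\times\cx_g\to\cx_g$.
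\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:deg}]
{\em Lower bound.} Fix a residue class $r$ modulo a period $h$, and let $d$ be the degree of $N_g$ on this class. If $kP_j$ contains a lattice point for some $k\equiv r$ with $k\geq2$, then $\dim P_j\leq d$. Indeed, $(k+n)P_j$ contains $kP_j+n\overline P_j$, and we may let $n$ run through the multiples of $h$ for which $n\overline P_j$ has integer vertices.

Let $Y_0$ be the closure of the set of currents $\mu/2k$, where $\mu$ is an even representative with $\sys(\mu)=2k$ and $k\equiv r$. It is a compact subset of $\{\sys=1\}$. The representatives do not change when the set $F$ in the proof of Theorem~\ref{th:class} is enlarged. So for every large finite $F$, the map $\mu\mapsto(i(\mu,\gamma))_{\gamma\in F}$ sends $Y_0$ into a finite union of closed polytopes of dimension at most $d$. By (C2) and compactness, the fibres of this map become uniformly small as $F$ grows. Hence $Y_0$ has covering dimension at most $d$. By (C3) its translates are locally finite. Their union $Y=\Mod\cdot Y_0$ is therefore closed and has dimension at most $d$.

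We claim that $\cx_g\subset Y$. Let $\mu\in\cx_g$, so that $\sys(\mu)=1$. Choose even multicurves $\nu_n$ and numbers $t_n\to\infty$ with $\nu_n/t_n\to\mu$. Let $k_n\equiv r$ be largest with $2k_n\leq\sys(\nu_n)$. Then $2k_n/t_n\to1$ by (C3). By (\ref{eq:minor}) there are $k_n$-minimal graphs $G_n$ with $\mu_{G_n}\preceq\nu_n$. By (C1), a subsequence of the currents $\mu_{G_n}/2k_n\in Y$ converges. The limit has systole $1$ and is $\preceq\mu$, so it equals $\mu$. This proves the claim.

Let $\Pi\subset\Mod$ be a torsion-free subgroup of finite index, and let $E\Pi\to B\Pi$ be its universal bundle, with $B\Pi$ a CW complex. Since $\cx_g$ is contractible, there is a $\Pi$-equivariant map $E\Pi\to\cx_g\subset Y$. The group $\Pi$ acts freely and properly discontinuously on $Y$, so the compact quotient has a classifying map $Y/\Pi\to B\Pi$. The composite
\[ B\Pi\to Y/\Pi\to B\Pi\]
lifts to an equivariant self-map of $E\Pi$, so it is homotopic to the identity. Since $\dim Y/\Pi\leq d$, the second map factors up to homotopy through a nerve of dimension at most $d$. So the cohomology of $\Pi$, with any coefficients, vanishes above degree $d$. By Harer's theorem \cite{Har}, $d\geq4g-5$.

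{\em Upper bound.} Let $\mu$ be an even normal multicurve with $\sys(\mu)=2k$, and let $\Sigma\subset F_0$ be its set of systoles. They are simple curves, being represented by shortest non-contractible closed walks in $Q$. Any two systoles $\gamma,\sigma$ cross at most twice. Indeed, any two points of $\sigma$ are joined in $\sigma$ by an arc of $d_\mu$-length at most $k$. As in Lemma~\ref{th:test}, consecutive crossings along $\gamma$ are therefore at $d_\mu$-distance at least $k$. Przytycki \cite{Prz} proved that a set of distinct simple curves on $S$ which pairwise cross at most twice has $O(g^7)$ members. Each systole has length at most $L$, so $F'=W\cup\Sigma$ has total length $O(g^{11})$.

The members of $F'(H)$ pass within distance $\rho$ of $H$. Summing over the hexagons of $S$ therefore gives $\sum_H|F'(H)|=O(g^{11})$. An arrow is determined by an ordered pair of adjacent hexagons and one arc of each, so $x_{F'}$ has $O(g^{22})$ coordinates. They determine $\mu$ by Proposition~\ref{th:chart}. For fixed $g$ each coordinate is at most a constant times $k$, and there are finitely many choices of $\Sigma$. Hence the degree of $N_g$ is $O(g^{22})$.
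\end{proof}

{\em Remark.} We have not tried to optimise the exponent $22$, and we do not know whether the degree grows linearly in $g$. On the torus the degree is $3$ while the virtual cohomological dimension is $1$, so there is no reason to expect the lower bound to be sharp.

\end{document}
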